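\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\Dg}{\mathfrak D}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\jo}{\boldsymbol j}
\newcommand{\f}{\boldsymbol f}
\newcommand{\e}{\boldsymbol e}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\noi}{\medskip\noindent}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Symplectic structure for the cubic Schr\"odinger equation]{Symplectic structure for the cubic Schr\"odinger equation in the general and square integrable case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We express the symplectic form of the defocusing cubic Schr\"odinger equation through the spectral data of an arbitrary locally integrable potential. Nothing is assumed at infinity. For a square integrable potential the classical action--angle formula turns out to be true if and only if the Dirac operator has no singular spectrum, and we compute the missing term. The classical formula holds when $|\psi(x)|\le 1/(2|x|)$ near one of the two infinities. The constant $1/2$ is sharp.
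\end{abstract}
\maketitle

\section{Introduction}

\subsection{General remarks.}
The equation $i\psi_t=-\psi''+2|\psi|^2\psi$ on the line is Hamiltonian with respect to the form
$$
\omega_0=2i\int\de\bar\psi\wedge\de\psi\,dx,\qquad\text{that is,}\qquad
\omega_0(u,v)=2i\int(\bar uv-\bar vu)\,dx .
$$
It is integrated by means of the linear problem
\begin{equation}\label{aux}
\f'=V\f,\qquad V=-\frac{i\la}2\sigma_3+Y_\psi,\qquad
Y_\psi=\begin{pmatrix}0&\bar\psi\\ \psi&0\end{pmatrix},
\end{equation}
where $\sigma_1,\sigma_2,\sigma_3$ are the Pauli matrices. Equivalently, $\Dg\f=\frac\la2\f$ for the Dirac operator $\Dg=i\sigma_3(\partial_x-Y_\psi)$. When $\psi$ is a Schwartz function, \eqref{aux} has scattering coefficients $a(\la)$, $b(\la)$, and\footnote{In \cite{V} this formula is printed with the opposite sign. The sign given here is forced by Plancherel's theorem at $\psi=0$, where $\de b=\int e^{-i\la x}\de\psi\,dx$.}
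\begin{equation}\label{class}
\omega_0=\frac i\pi\int_\R\frac{\de\bar b\wedge\de b}{|a|^2}\,d\la
=\frac2\pi\int_\R\de\arg b\wedge\de\log|a|\;d\la .
\end{equation}

Formulas of this kind go back to Zakharov and Faddeev \cite{ZF} for KdV, and to Zakharov and Manakov \cite{ZM} for the present equation. Our starting point is the paper of Vaninsky \cite{V}. For Schwartz potentials he wrote $\omega_0$ as a residue, in the manner of Krichever and Phong \cite{KP}, and deduced \eqref{class} by contour integration. Other classes have their own theories. Potentials that approach constants rapidly are treated in \cite{FT}, generic rapidly decaying $n\times n$ systems in \cite{BS}, and periodic square integrable potentials in \cite{MV,GK}. Coordinates of divisor type for rapidly decaying potentials are constructed in \cite{V4}.

Each of these results prescribes the behavior of $\psi$ at infinity. For general continuous potentials Vaninsky \cite{V1} found the Poisson bracket of the Weyl functions. He expected canonical coordinates to come from the singularities of these functions on the real axis, but considered that their construction requires assumptions on the potential. Even for $L^2(\R)$, the natural domain of $\omega_0$, we know of no result that decides whether \eqref{class} is true, although $a$ and $b$ are well defined there \cite{SW,TT,De,BG}. We give a formula that is valid for all potentials and use it to answer this question.

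\subsection{The general case.}
Let $\psi\in L^1_{\rm loc}(\R)$, and let $M(x,\la)$ be the matrix solution of \eqref{aux} with $M(0,\la)=I$. Let $\rho$ be the $2\times2$ spectral measure of the problem, normalized so that $d\rho=I\,d\la$ for $\psi=0$. To a variation $u=\de\psi$ we attach the matrix
\begin{equation}\label{theta}
\theta_u(\la)=\int_\R M^{-1}(x,\la)\,Y_u(x)\,M(x,\la)\,dx .
\end{equation}
Theorem \ref{main} states that
\begin{equation}\label{univ}
\omega_0(u,v)=\frac i{2\pi}\int_\R\tr\big(\sigma_3[\theta_u,\theta_v]\,d\rho\big).
\end{equation}
Thus $\omega_0$ has the shape of a Kirillov--Kostant form, with the spectral measure as the point of the dual of the loop algebra. The variations range over a Banach space $X_\psi$ which is dense in $L^2$. It contains the Schwartz class if $\psi\in L^1$ or $\psi=O(1/|x|)$.

The real line splits into the set $\Sigma$, where the spectrum is double, and the rest, which carries a scalar spectral measure $\nu$. Theorem \ref{darb} turns \eqref{univ} into
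\begin{equation}\label{two}
\omega_0=\frac i\pi\int_\Sigma\frac{\de\bar b\wedge\de b}{|a|^2}\,d\la
+\frac i\pi\int_{\R\setminus\Sigma}\de\bar q\wedge\de q\;d\nu .
\end{equation}
Here $a,b$ generalize the scattering coefficients. The function $q$ plays the part of an eigenvalue and its norming constant, but it is defined on continuous spectrum as well. The second term vanishes only if $\nu=0$. Step--like, almost periodic, random and unbounded potentials are all covered.

The proof follows the plan of \cite{V}, with Weyl solutions in place of Jost solutions. The integrand of the Krichever--Phong formula is a sum of products of squared eigenfunctions, as in \cite{Kaup,GVY}, so one would expect it to be too singular near the real axis for a general potential. The new point is that, up to an entire function, it is \emph{linear} in the Weyl matrix. It is therefore the Cauchy transform of a finite measure.

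\subsection{The square integrable case.}
For $\psi\in L^2(\R)$ the first term of \eqref{two} is the right side of \eqref{class}, and $\nu$ is the singular part of the spectral measure. So \eqref{class} holds exactly when $\Dg$ has no singular spectrum (Theorem \ref{iff}). This is the case if $\psi$ is integrable near one of the infinities, or if $|\psi|\le1/(2|x|)$ there. On the other hand, \eqref{class} is false for $\psi=\kappa x/(1+x^2)$ with any $\kappa>1/2$ (Theorem \ref{sharp}), and on a dense subset of $L^2$.

The constant $1/2$ is familiar from the half--line theory of Verblunsky coefficients; see Damanik \cite{Da}, and also Damanik and Killip \cite{DK}. Our problem is on the whole line and the decay condition is imposed on one side only, so we give an independent argument.

All our formulas are identities between bilinear forms on $X_\psi$. We do not claim that the spectral data are global coordinates. In fact the scattering transform is not injective on $L^2(\R)$, see \cite{BG}.

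\section{The General Case}

\subsection{The direct spectral problem.}
In this section $\psi\in L^1_{\rm loc}(\R)$ is fixed. We write $\la=\xi+i\eta$ and use the operator norm for matrices. The letter $c$ stands for various constants. Put
$$
w(x)=\exp\Big(2\Big|\int_0^x|\psi|\,dy\Big|\Big).
$$
By Gronwall's inequality
\begin{equation}\label{gron}
\|M^{\pm1}(x,\la)\|^2\le e^{|\eta x|}\,w(x).
\end{equation}
For real $\la$ the matrix $M$ belongs to $SU(1,1)$. This means that $\det M=1$ and $M^{-1}=\sigma_3M^*\sigma_3$, and it implies $\sigma_1\overline M\sigma_1=M$.

We use the standard Weyl theory \cite{CG}. The operator $\Dg$ is limit point at both infinities. For $\eta>0$ there are solutions $\jo_\pm$, unique up to a factor, which are square integrable near $\pm\infty$. We write them as
$$
H=[\jo_-,\jo_+]=(I+F)\begin{pmatrix}p_-&0\\0&p_+\end{pmatrix},\qquad
F=\begin{pmatrix}0&f_+\\ f_-&0\end{pmatrix}.
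$$
The Weyl functions $f_\pm(x,\la)$ are holomorphic in $\la$, and $|f_\pm|<1$. They are the limits of the Weyl functions of the truncated potentials. Equation \eqref{aux} gives
\begin{gather}
f_+'=-i\la f_++\bar\psi-\psi f_+^2,\qquad f_-'=i\la f_-+\psi-\bar\psi f_-^2,\label{ric}\\
\big(\log(p_+/p_-)\big)'=i\la+\psi f_+-\bar\psi f_- .\label{pp}
\end{gather}

\begin{lem}\label{asym}
Fix $L$. As $\eta\to+\infty$, uniformly in $\xi$,
$$
\sup_{|x|\le L}|f_\pm(x,\la)|=o(1),\qquad \int_{-L}^L|f_\pm(x,\la)|^2dx=o(1/\eta).
$$
\end{lem}

\begin{proof}
Integrate $(e^{i\la x}f_+)'$ over $[x,x+1]$ and $(e^{-i\la x}f_-)'$ over $[x-1,x]$. By \eqref{ric},
$$
|f_\pm(x,\la)|\le e^{-\eta}+2\int_{-L-1}^{L+1}e^{-\eta|x-y|}|\psi(y)|\,dy,\qquad |x|\le L .
$$
On $[-L-1,L+1]$ split $|\psi|$ into a bounded function and a function of $L^1$ norm at most $\varepsilon$. The first contributes $O(1/\eta)$ uniformly. The second contributes at most $2\varepsilon$ to the supremum and at most $2\varepsilon\eta^{-1/2}$ to the $L^2$ norm.
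\end{proof}

When the argument $x$ of $f_\pm$ is not indicated and is not a variable of integration, it is $x=0$. The \emph{Weyl matrix} is
$$
W(\la)=(I+F)(I-F)^{-1}=\frac1{1-f_+f_-}\begin{pmatrix}1+f_+f_-&2f_+\\2f_-&1+f_+f_-\end{pmatrix}.
$$
Since $F$ anticommutes with $\sigma_3$,
\begin{equation}\label{proj}
H(0)\sigma_3H(0)^{-1}=W\sigma_3 .
\end{equation}
The Hermitian part $\Re W=(I-F)^{-1}(I-FF^*)(I-F^*)^{-1}$ is positive, and
\begin{equation}\label{det}
\det\Re W=\frac{(1-|f_+|^2)(1-|f_-|^2)}{|1-f_+f_-|^2}\le1 .
\end{equation}
By Lemma \ref{asym}, $W(i\eta)\to I$. So the Herglotz representation has no linear term:
\begin{equation}\label{herg}
W(\la)=iW_0+\frac1{\pi i}\int_\R\Big(\frac1{t-\la}-\frac t{1+t^2}\Big)d\rho(t),\qquad W_0=W_0^* .
\end{equation}
This defines the nonnegative matrix measure $\rho$. It also extends $W$ to $\eta<0$, with $W(\bar\la)=-W(\la)^*$. We put $\mu=\rho_{11}=\rho_{22}$.

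The resolvent of $2\Dg$ has the kernel $\frac i4M(x,\la)[W-\sgn(x-y)\sigma_3]M(y,\bar\la)^*$. Hence $\rho/4\pi$ is the usual spectral matrix of $2\Dg$. The spectral types are those of $\mu$, and the multiplicity is the rank of $d\rho/d\mu$. If $\la_0$ is an eigenvalue with eigenfunction $\e$, then
\begin{equation}\label{atom}
\rho(\{\la_0\})=4\pi\,\e(0)\e(0)^*/\|\e\|_2^2 .
\end{equation}

\begin{lem}\label{bound}
For every sufficiently large $\eta_0$ we have $\|W(\la)\|\le3\eta_0/\eta$ when $0<\eta\le\eta_0$. Moreover, $\sup_\xi\mu([\xi,\xi+1])<\infty$.
\end{lem}

\begin{proof}
By Lemma \ref{asym}, $|f_\pm(\xi+i\eta_0)|\le1/2$ for all $\xi$. The Schwarz--Pick inequality gives $(1+|f_\pm|)/(1-|f_\pm|)\le3\eta_0/\eta$ at $\xi+i\eta$. It remains to use $\|W\|\le(1+\|F\|)/(1-\|F\|)$. The second claim follows because $\Re W_{11}(\xi+i\eta_0)$ is a bounded Poisson integral of $\mu$.
\end{proof}

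Let $\Sigma$ be the set of real $\la$ at which both limits $f_\pm(\la+i0)$ exist and have modulus less than one. Let $\nu$ be the restriction of $\mu$ to $\R\setminus\Sigma$. The next lemma is a form of the theorem of Kac on spectral multiplicity \cite{Kac}.

\begin{lem}\label{mult}
On $\Sigma$ we have $d\rho=\Re W(\la+i0)\,d\la$, and this density has rank two. On $\R\setminus\Sigma$ we have $d\rho=\phi\phi^*d\nu$, where $\phi=(e^{i\gamma},e^{-i\gamma})^T$ and $\gamma(\la)$ is real.
\end{lem}

\begin{proof}
We use three standard facts about Poisson integrals, as $\eta\downarrow0$; see \cite{Te}. The absolutely continuous part of $\rho$ has the density $\lim\Re W$. Almost everywhere with respect to the singular part $\mu_s$, we have $\Re W_{11}\to\infty$. Almost everywhere with respect to $\mu$, we have $\Re W/\Re W_{11}\to d\rho/d\mu$.

On $\Sigma$ the matrix $W$ has a finite limit, so the first claim follows from \eqref{det}. At Lebesgue almost every point outside $\Sigma$ the limits $f_\pm$ exist, $f_+f_-\ne1$, and \eqref{det} vanishes. At $\mu_s$--almost every point \eqref{det} gives $\det(d\rho/d\mu)\le\lim(\Re W_{11})^{-2}=0$. Thus, $\nu$--almost everywhere, $d\rho/d\mu$ is a Hermitian matrix with unit diagonal and zero determinant. Such a matrix equals $\phi\phi^*$.
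\end{proof}

We now describe the variations. Let $X_\psi$ be the space of functions with
$$
\|u\|_\psi=\sum_{n\in\mathbb Z}\Big(\max_{[n,n+1]}w\Big)\,\|u\|_{L^2(n,n+1)}<\infty .
$$
It is contained in $L^1\cap L^2$, and $C_0^\infty$ is dense in it. It contains the Schwartz class whenever $w$ grows at most polynomially. For real $\la$ the integral \eqref{theta} converges by \eqref{gron}, and $\theta_u\in su(1,1)$.

\begin{lem}\label{est}
For $u\in X_\psi$ we have $\int\|\theta_u\|^2d\mu\le c\|u\|_\psi^2$. If $u$ vanishes for $x<0$ and $\hat u(x,\la)=\int_x^\infty e^{-i\la y}u(y)\,dy$, then
\begin{equation}\label{parts}
\big\|\theta_u(\la)-Y_{\hat u(0,\la)}\big\|\le\int_0^\infty|\hat u(x,\la)|\,dw(x),\qquad\la\in\R .
\end{equation}
\end{lem}

\begin{proof}
The two half--lines are treated alike, so let $u$ vanish for $x<0$. Put $E(x)=e^{-i\la x\sigma_3/2}$ and $G=E^{-1}M$. Then $G'=\widetilde Y_\psi G$, where $\widetilde Y_\psi=E^{-1}Y_\psi E=Y_{e^{-i\la x}\psi}$. With $U(x)=Y_{\hat u(x,\la)}$ we find
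$$
(G^{-1}UG)'=-M^{-1}Y_uM+G^{-1}[U,\widetilde Y_\psi]G .
$$
Integrate over $[0,\infty)$. There is no boundary term at infinity, since $w(x)|\hat u(x,\la)|\le\int_x^\infty w|u|$. The last term has norm at most $2|\psi|w|\hat u|=w'|\hat u|$. This proves \eqref{parts}.

Let $g\in L^2(0,1)$ have the Fourier transform $\hat g$. Then
$$
\sup_{[k,k+1]}|\hat g|^2\le2\int_k^{k+1}\big(|\hat g|^2+|\hat g'|^2\big)\,d\la .
$$
Lemma \ref{bound} and Plancherel's theorem give $\|\hat g\|_{L^2(\mu)}\le c\|g\|_2$. The same bound holds for every translate of $g$. Therefore
$$
\|\hat u(x,\cdot)\|_{L^2(\mu)}\le c\sum_{n+1>x}\|u\|_{L^2(n,n+1)} .
$$
Minkowski's inequality applied to \eqref{parts} now bounds the $L^2(\mu)$ norm of $\theta_u$ by $c\sum_n w(n+1)\|u\|_{L^2(n,n+1)}$.
\end{proof}

\subsection{Symplectic structures.}
Let $u,v\in L^2$ have compact support. We normalize the Weyl solutions of a perturbed potential so that they agree with $\jo_\pm$ near $\pm\infty$. This defines the variation $\de H$. For $\eta>0$ put
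$$
K(\la)=\tr\int_\R H^{-1}\de V\wedge\de H\,dx\;(u,v)
=\tr\int_\R H^{-1}\big(Y_u\,\de_vH-Y_v\,\de_uH\big)\,dx .
$$
For a Schwartz potential this is the expression under the residue in \cite[Theorem 3.4]{V}. The matrix denoted there by $H_+^*J$ is $H^{-1}$. We abbreviate
$$
\Omega(\la)=\sigma_3[\theta_u(\la),\theta_v(\la)] .
$$
By Lemma \ref{est}, $\tr(\Omega\,d\rho)$ is a finite measure, of total variation at most $c\|u\|_\psi\|v\|_\psi$.

\begin{thm}\label{kp}
Let $\psi\in L^1_{\rm loc}$, and let $u,v\in L^2$ have compact support. Then
\begin{equation}\label{res}
\omega_0(u,v)=\lim_{\eta\to+\infty}i\eta\,K(i\eta),
\end{equation}
and throughout the upper half--plane
\begin{equation}\label{cauchy}
K(\la)=\frac1{2\pi i}\int_\R\frac{\tr\big(\Omega(t)\,d\rho(t)\big)}{t-\la}.
\end{equation}
\end{thm}

\begin{proof}
\emph{Step 1. Two expressions for $K$.} Put $B_u=H^{-1}Y_uH$. Then $(H^{-1}\de_vH)'=B_v$. The first column of $H^{-1}\de_vH$ vanishes to the left of the support of $v$, and the second vanishes to the right. Hence
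\begin{align*}
H^{-1}\de_vH(x)&=\int_{-\infty}^xB_v\,dy\;\frac{I+\sigma_3}2-\int_x^\infty B_v\,dy\;\frac{I-\sigma_3}2\\
&=\frac12\int\sgn(x-y)B_v(y)\,dy+\frac12\int B_v\,dy\;\sigma_3 .
\end{align*}
Traceless $2\times2$ matrices satisfy $(AB)_{22}=(BA)_{11}$. So the first line gives
\begin{equation}\label{K1}
K=2\iint_{x>y}\big(B_u(x)B_v(y)-B_v(x)B_u(y)\big)_{11}\,dx\,dy .
\end{equation}
Next, $B_u=H(0)^{-1}A_uH(0)$ with $A_u=M^{-1}Y_uM$. So the second line and \eqref{proj} give
\begin{equation}\label{K2}
K=K_0+\frac12\tr(\Omega W),\qquad K_0=\iint\sgn(x-y)\tr\big(A_u(x)A_v(y)\big)\,dx\,dy .
\end{equation}
The functions $K_0$ and $\Omega$ are entire. By \eqref{gron} they are bounded in every horizontal strip.

\smallskip\noindent
\emph{Step 2. Large $\eta$.} Direct multiplication gives
$$
B_u=\frac1{1-f_+f_-}\begin{pmatrix}\bar uf_--uf_+&(\bar u-uf_+^2)\,p_+/p_-\\ (u-\bar uf_-^2)\,p_-/p_+&uf_+-\bar uf_-\end{pmatrix},
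$$
where all functions are taken at the point $x$. Let $\eta\to+\infty$; the estimates below are uniform in $\xi$. By Lemma \ref{asym} and the Cauchy--Schwarz inequality, $\int|(B_u)_{11}|\,dx=o(\eta^{-1/2})$. So the diagonal entries contribute $o(1/\eta)$ to \eqref{K1}. By Lemma \ref{asym} and \eqref{pp},
$$
(B_u)_{12}(x)\,(B_v)_{21}(y)=e^{i\la(x-y)}\big(\bar u(x)v(y)+o(1)|u(x)v(y)|\big),
$$
uniformly in $x$ and $y$. Convolution with $e^{-\eta x}1_{x>0}$ has norm $1/\eta$ in $L^2$. Therefore
$$
K(\la)=2\iint_{x>y}e^{i\la(x-y)}\big(\bar u(x)v(y)-\bar v(x)u(y)\big)\,dx\,dy+o(1/\eta).
$$
In particular $|K|\le c/\eta$ for large $\eta$. Since $\eta e^{-\eta x}1_{x>0}$ is an approximate identity, we also obtain \eqref{res}.

\smallskip\noindent
\emph{Step 3. A global bound.} For the remaining values of $\eta>0$ the bound $|K|\le c/\eta$ follows from \eqref{K2} and Lemma \ref{bound}. Extend $K$ to $\eta<0$ by \eqref{K2}. On the real axis $K_0$ is real and $\Omega^*=-\Omega$. Together with $W(\bar\la)=-W(\la)^*$ this gives $K(\bar\la)=\overline{K(\la)}$. Thus $|K|\le c/|\eta|$ for all nonreal $\la$.

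\smallskip\noindent
\emph{Step 4. The Cauchy transform.} Let $R$ be the difference of the two sides of \eqref{cauchy}, for nonreal $\la$. By \eqref{herg} and \eqref{K2}, for every $N$ the function $R$ differs from
$$
\frac1{2\pi i}\int_{-N}^N\tr\Big(\frac{\Omega(\la)-\Omega(t)}{t-\la}\,d\rho(t)\Big)
$$
by a function holomorphic in the strip $|\xi|<N$. This integral is entire, so $R$ is entire. Also $|R|\le c/|\eta|$. Hence the mean of the subharmonic function $|R|^{1/2}$ over the circle $|\la|=r$ is $O(r^{-1/2})$. This mean is nondecreasing in $r$, so $R=0$.
\end{proof}

\begin{thm}\label{main}
For every $\psi\in L^1_{\rm loc}(\R)$ and all $u,v\in X_\psi$,
$$
\omega_0(u,v)=\frac i{2\pi}\int_\R\tr\big(\sigma_3[\theta_u,\theta_v]\,d\rho\big).
$$
The integral converges absolutely.
\end{thm}

\begin{proof}
For compactly supported $u,v$, substitute \eqref{cauchy} into \eqref{res} and use dominated convergence. Both sides are continuous on $X_\psi\times X_\psi$ by Lemma \ref{est}, and such pairs are dense.
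\end{proof}

\subsection{Darboux coordinates.}
Let $u\in X_\psi$, and let $\la$ be real. The fundamental matrix of the potential $\psi+u$ is $MZ$, where
$$
Z'=M^{-1}Y_uM\,Z,\qquad Z(0)=I .
$$
The coefficient of this equation has $L^1$ norm at most $\|u\|_\psi$. So the limits $Z(\pm\infty)$ exist, and uniformly in $\la$
\begin{equation}\label{Z}
Z_u:=Z(+\infty)Z(-\infty)^{-1}=I+\theta_u+O(\|u\|_\psi^2),\qquad Z_u\in SU(1,1).
\end{equation}

For $\la\in\Sigma$ choose $N_\pm\in SU(1,1)$ as follows. The second column of $N_+$ is proportional to $(f_+,1)^T$, and the first column of $N_-$ is proportional to $(1,f_-)^T$. Such matrices exist because $|f_\pm|<1$. They are unique up to diagonal unitary factors on the right. The solutions $MN_\pm$ replace the Jost solutions. The corresponding solutions for $\psi+u$ are $MZ\,Z(\pm\infty)^{-1}N_\pm$, and they are connected by the \emph{transition matrix}
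\begin{equation}\label{T}
T=N_+^{-1}Z_uN_-=\begin{pmatrix}a&\bar b\\ b&\bar a\end{pmatrix},\qquad\la\in\Sigma .
\end{equation}
Another choice of $N_\pm$ multiplies $a$ and $b$ by phases that do not depend on $u$.

For $\la\notin\Sigma$ take $\phi$ from Lemma \ref{mult}. Since $\sigma_1\bar\phi=\phi$, we can define $q$ by
$$
Z_u\phi=(\bar q,q)^T .
$$
Thus $a,b,q$ are differentiable functions of $u\in X_\psi$. Their differentials are taken at $u=0$, where $|q|=1$.

\begin{thm}\label{darb}
For every $\psi\in L^1_{\rm loc}(\R)$ the identity
$$
\omega_0=\frac i\pi\int_\Sigma\frac{\de\bar b\wedge\de b}{|a|^2}\,d\la+\frac i\pi\int_{\R\setminus\Sigma}\de\bar q\wedge\de q\;d\nu
$$
holds on $X_\psi$, and both integrals converge absolutely. If $\nu\ne0$, the second term is nonzero on some pair $u,v\in C_0^\infty$.
\end{thm}

\begin{proof}
We compute the integrand of Theorem \ref{main} on each of the two sets.

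\smallskip\noindent
\emph{Step 1. The set $\Sigma$.} Put $r=b/a$, at $u=0$. By \eqref{proj}, $W\sigma_3$ has the eigenvalue $-1$ on the second column of $N_+$. It has the eigenvalue $1$ on the first column of $N_-$, which is $N_+(a,b)^T$. Using $N_+^{-1}\sigma_3=\sigma_3N_+^*$, we get
$$
W\sigma_3=N_+\begin{pmatrix}1&0\\2r&-1\end{pmatrix}N_+^{-1},\qquad
\Re W=N_+\begin{pmatrix}1&\bar r\\ r&1\end{pmatrix}N_+^* .
$$
By \eqref{Z} and \eqref{T},
$$
\de T\,T^{-1}=N_+^{-1}\theta N_+=\begin{pmatrix}i\alpha&\bar\beta\\ \beta&-i\alpha\end{pmatrix}
$$
with a real one--form $\alpha$ and a complex one--form $\beta$. In particular $\de b/a=\beta-ir\alpha$. Evaluating the forms on $(u,v)$, we find
$$
N_+^*\Omega N_+=\sigma_3N_+^{-1}[\theta_u,\theta_v]N_+
=\begin{pmatrix}\bar\beta\wedge\beta&2i\alpha\wedge\bar\beta\\ 2i\alpha\wedge\beta&\bar\beta\wedge\beta\end{pmatrix}.
$$
Therefore
\begin{align*}
\tr(\Omega\,\Re W)&=2\big(\bar\beta\wedge\beta+ir\,\alpha\wedge\bar\beta+i\bar r\,\alpha\wedge\beta\big)\\
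&=2(\bar\beta+i\bar r\alpha)\wedge(\beta-ir\alpha)=2\,\frac{\de\bar b\wedge\de b}{|a|^2}.
\end{align*}

\smallskip\noindent
\emph{Step 2. The complement of $\Sigma$.} Here $\theta\phi=(\de\bar q,\de q)^T$. Since $\sigma_3\theta_u=-\theta_u^*\sigma_3$,
$$
\tr(\Omega\,\phi\phi^*)=(\theta_v\phi)^*\sigma_3\,\theta_u\phi-(\theta_u\phi)^*\sigma_3\,\theta_v\phi=2\,\de\bar q\wedge\de q\,(u,v).
$$
The identity and the absolute convergence now follow from Lemma \ref{mult} and Theorem \ref{main}.

\smallskip\noindent
\emph{Step 3. A pair of variations that detects all of the spectrum.} Take $u=e^{-sx}1_{[0,1]}$ with $s\ge1$, and $v=iu$. Put $z=\hat u(0,\la)$. For $0\le x\le1$ and real $\la$,
$$
|z|\ge\frac{1-e^{-s}}{|s+i\la|}>0,\qquad |\hat u(x,\la)|\le\frac{2e^{-sx}}{|s+i\la|}\le4e^{-sx}|z| .
$$
As $s\to\infty$, we have $\int_0^1e^{-sx}dw\to0$. So \eqref{parts} gives $\theta_u=Y_z+o(1)|z|$ and $\theta_v=Y_{iz}+o(1)|z|$, uniformly in $\la\in\R$. Since $\sigma_3[Y_z,Y_{iz}]=2i|z|^2I$, we can fix $s$ so that the Hermitian matrix $i\Omega(\la)$ satisfies
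$$
i\Omega(\la)\le-|z(\la)|^2I<0\qquad\text{for all real }\la .
$$
If $\nu\neq0$, the second term is then strictly negative on $(u,v)$. This term is continuous on $X_\psi\times X_\psi$ by Lemma \ref{est}, so $u$ and $v$ can be replaced by nearby functions from $C_0^\infty$.
\end{proof}

\noi\emph{Remark.}
Let $\la_0$ be an eigenvalue of $2\Dg$, isolated or not, with the eigenfunction $\e=M\phi$. Define its first order shift in the usual way:
$$
\de\la_0=\|\e\|_2^{-2}\int\e^*\,\de(2\Dg)\,\e\,dx=-2i\,\|\e\|_2^{-2}\,\phi^*\sigma_3\theta\phi=-4\,\|\e\|_2^{-2}\,\de\arg q .
$$
By \eqref{atom}, $\nu(\{\la_0\})=4\pi\|\e\|_2^{-2}$. So the point $\la_0$ contributes $2\,\de\log|q|\wedge\de\la_0$ to $\omega_0$. This is the familiar pairing of an eigenvalue with its norming constant. Theorem \ref{darb} extends it to embedded eigenvalues, to dense point spectrum and to simple continuous spectrum.

\section{The Square Integrable Case}

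\subsection{Jost solutions.}
Now let $\psi\in L^2(\R)$. For real $\la$ put
$$
T(x,y)=E^{-1}(x)M(x)M^{-1}(y)E(y),\qquad E(x)=e^{-i\la x\sigma_3/2}.
$$
The scattering coefficients of $\psi$ are by definition the entries of the limit in measure of $T(L,-L)$ as $L\to\infty$. We use the probability measure $dm=d\la/\pi(1+\la^2)$. The existence of this limit is known \cite{TT,De,BG}. We include the proof because we need the bound \eqref{tail}.

\begin{lem}\label{jost}
The limits $N_+=\lim T(L,0)^{-1}$ and $N_-=\lim T(0,-L)$ exist in measure. Almost every $\la$ belongs to $\Sigma$, and these limits are an admissible choice of $N_\pm$ in \eqref{T}. For $x>0$,
\begin{equation}\label{tail}
m\big\{\|N_+\|^2>4w(x)\big\}\le c\int_x^\infty|\psi|^2dy,
\end{equation}
and similarly for $N_-$. For each $u\in X_\psi$, formula \eqref{T} gives the scattering coefficients of $\psi+u$ almost everywhere.
\end{lem}

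\begin{proof}
For a potential from $C_0^\infty$ we have $|b|^2=|a|^2-1$ and the trace formula $\int\log|a|\,d\la=\pi\|\psi\|_2^2$. Moreover, $\arg a$ is the harmonic conjugate of $\log|a|$. See \cite[Section 3.1]{V} or \cite{FT}. The inequalities of Chebyshev and Kolmogorov give
\begin{equation}\label{weak}
m\big\{\|T(x,y)-I\|>\varepsilon\big\}\le c_\varepsilon\int_y^x|\psi|^2
\end{equation}
for $\psi\in C_0^\infty(y,x)$, with $c_\varepsilon$ depending only on $\varepsilon$. By approximation and Fatou's lemma this holds for all $\psi\in L^2(y,x)$.

We have $T(L,0)=T(L,x)T(x,0)$ and $\|T(x,0)\|^2\le w(x)$. By \eqref{weak} with $\varepsilon=1$, the matrices $T(L,0)$ with $L>x$ satisfy \eqref{tail}. In particular they are bounded in measure. The same factorization and \eqref{weak} then show that they are Cauchy in measure. The limit lies in $SU(1,1)$, where $\|N^{-1}\|=\|N\|$, and so \eqref{tail} follows.

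The ratio of the entries in the second column of $T(L,0)^{-1}$ is the boundary value of the Weyl function $f_+$ of the potential $\psi1_{[0,L]}$. These functions are bounded by one. They converge to $f_+$ in the upper half--plane, and they converge in measure on the real line. By the Poisson formula the latter limit is $f_+(\la+i0)$. Hence the second column of $N_+$ is proportional to $(f_+,1)^T$, and $|f_+|<1$ almost everywhere. The left half--line is treated in the same way.

Finally, the matrix $T(L,-L)$ of the potential $\psi+u$ equals
$$
T(L,0)\,Z(L)Z(-L)^{-1}\,T(0,-L),
$$
and this tends in measure to $N_+^{-1}Z_uN_-$.
\end{proof}

\subsection{Action--angle variables.}

\begin{thm}\label{iff}
Let $\psi\in L^2(\R)$, let $a,b$ be its scattering coefficients, and let $\mu_s$ be the singular part of $\mu$. Then on $X_\psi$
$$
\omega_0=\frac i\pi\int_\R\frac{\de\bar b\wedge\de b}{|a|^2}\,d\la+\frac i\pi\int_\R\de\bar q\wedge\de q\;d\mu_s ,
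$$
and both integrals converge absolutely. The following are equivalent:
\begin{enumerate}
\item[(i)] formula \eqref{class} holds for all variations from $X_\psi$;
\item[(ii)] formula \eqref{class} holds for all variations from $C_0^\infty$;
\item[(iii)] the operator $\Dg$ has no singular spectrum.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma \ref{jost} the complement of $\Sigma$ has Lebesgue measure zero. By Lemma \ref{mult}, $\nu=\mu_s$. Now apply Theorem \ref{darb}.
\end{proof}

It remains to find how much decay excludes the second term.

\begin{thm}\label{sharp}
Let $\psi\in L^2(\R)$. Suppose that
\begin{equation}\label{crit}
\liminf_{x\to+\infty}\;w(x)\int_x^\infty|\psi|^2dy<\infty,
\end{equation}
or that the analogous condition holds at $-\infty$. Then \eqref{class} holds on $X_\psi$. This is so, in particular, if $\psi$ is integrable near one of the infinities, or if $|\psi(x)|\le1/(2|x|)$ near one of them.

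For $\psi=\kappa x/(1+x^2)$ with $\kappa>1/2$, formula \eqref{class} is false. For all Schwartz variations,
\begin{equation}\label{defect}
\omega_0-\frac i\pi\int_\R\frac{\de\bar b\wedge\de b}{|a|^2}\,d\la
=\frac4{I_\kappa}\int\frac{\Im\de\psi\;dx}{(1+x^2)^\kappa}\wedge\int\Re\de\psi\,dx,
\end{equation}
where $I_\kappa=\int(1+x^2)^{-\kappa}dx$.
\end{thm}

\begin{proof}
\emph{Step 1. A formula for the singular mass.} We use a variant of the known way of recovering singular mass from the large values of a Cauchy transform, cf.\ \cite{HV}. Let $h=W_{11}$. Then $\Re h>0$, and for $s>0$ the function $sh/(s+h)$ is bounded and holomorphic in the upper half--plane. The Poisson formula gives
$$
\Re\frac{s\,h(i)}{s+h(i)}=\int\frac{s^2\Re h}{|s+h|^2}\,dm+\int\frac{s|h|^2}{|s+h|^2}\,dm .
$$
As $s\to\infty$ the left side tends to $\Re h(i)$. The first integral tends to $\int\Re h\,dm$ by dominated convergence. Comparing with \eqref{herg}, we obtain
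\begin{equation}\label{mass}
\frac1\pi\int\frac{d\mu_s(t)}{1+t^2}=\lim_{s\to\infty}\int\frac{s|h|^2}{|s+h|^2}\,dm .
\end{equation}

\smallskip\noindent
\emph{Step 2. Sufficiency of \eqref{crit}.} Put $Q=(1-|f_+|^2)^{-1}$. Then $Q=|(N_+)_{22}|^2\le\|N_+\|^2$, and almost everywhere
\begin{equation}\label{hQ}
|h|^2\le\frac4{|1-f_+f_-|^2}=\frac{4\Re h}{1-|f_+f_-|^2}\le4Q\,\Re h .
\end{equation}
There are $t_n\to\infty$ and a constant $c_1$ with $m\{Q>t_n\}\le c_1/t_n$. Indeed, if $w$ is bounded on $[0,\infty)$, then $Q$ is bounded by \eqref{tail}. Otherwise take $t_n=4w(x_n)$, where $x_n$ realizes the lower limit in \eqref{crit}.

Fix $\varepsilon>0$ and put $s=\varepsilon t_n$ in \eqref{mass}. The integrand never exceeds $s$, so the set $\{Q>t_n\}$ contributes at most $\varepsilon c_1$. On the complementary set, \eqref{hQ} bounds the integrand by $4\varepsilon^{-1}\Re h\in L^1(m)$. The integrand also tends to zero almost everywhere. So this set contributes $o(1)$, and the limit \eqref{mass} is at most $\varepsilon c_1$. Hence $\mu_s=0$, and Theorem \ref{iff} applies. At $-\infty$ one uses $f_-$ in place of $f_+$.

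If $\psi$ is integrable near $+\infty$, then $w$ is bounded there. If $|\psi|\le1/(2x)$ for large $x$, then $w(x)\le cx$ and $\int_x^\infty|\psi|^2\le1/(4x)$. In both cases \eqref{crit} holds.

\smallskip\noindent
\emph{Step 3. The example away from $\la=0$.} Let $\psi=\kappa x/(1+x^2)$. Then $w=(1+x^2)^\kappa$, so $X_\psi$ contains the Schwartz class. For real $\la\ne0$ the solutions of the form $(\bar y,y)^T$ span all solutions, and they satisfy
$$
\Big(|y|^2-\frac{2\psi}\la\Im y^2\Big)'=-\frac{2\psi'}\la\Im y^2 .
$$
Since $\psi\to0$ and $\psi'\in L^1$, Gronwall's inequality shows that $M(x,\la)$ is bounded for $x\ge0$, $|\la|\ge\varepsilon$. So $N_+$ is bounded, and $|f_+|$ is bounded away from one, for $|\la|\ge\varepsilon$. By the Poisson formula $W(\la+i\eta)$ stays bounded as $\eta\downarrow0$ at each $\la\neq0$. Hence $\mu_s$ is concentrated at the origin.

\smallskip\noindent
\emph{Step 4. The example at $\la=0$.} Here $M=e^{\tau\sigma_1}$ with $\tau=\frac\kappa2\log(1+x^2)$. For $\phi=(i,-i)^T$ the solution $M\phi=e^{-\tau}\phi$ has squared norm $2I_\kappa$, which is finite for $\kappa>1/2$. By \eqref{atom}, $\mu_s(\{0\})=2\pi/I_\kappa$. Put $\chi=-(1,1)^T$. Then $\sigma_1\phi=-\phi$, $\sigma_2\phi=\chi$ and $\sigma_1\chi=\chi$. Since $Y_u=\sigma_1\Re u+\sigma_2\Im u$,
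$$
\theta_u\phi=-\phi\int\Re u\,dx+\chi\int e^{-2\tau}\Im u\,dx .
$$
The second component is $\de q(u)=i\int\Re u\,dx-\int e^{-2\tau}\Im u\,dx$. Substitution into Theorem \ref{iff} gives \eqref{defect}.
\end{proof}

\noi\emph{Remark 1.}
A Schwartz potential satisfies \eqref{crit}, and its space $X_\psi$ contains the Schwartz class. So Theorem \ref{sharp} contains the Darboux formula of \cite[Theorem 3.6]{V}. The potential in \eqref{defect} belongs to all the Sobolev spaces $H^k$ and to $L^p$ for all $p>1$. Thus smoothness does not restore \eqref{class}, and $L^1$ cannot be replaced by $L^p$ with $p>1$.

\noi\emph{Remark 2.}
Formula \eqref{class} fails on a dense subset of $L^2(\R)$. Let $\psi_0\in L^2$ be supported in $[-L,L]$. Take a nonzero solution $(\bar y,y)^T$ at $\la=0$, and put $y_\pm=y(\pm L)$. Extend $\psi_0$ by $\psi(x)=-y_\pm/(\bar y_\pm x)$ for $\pm x>L$. The solution continues as $y=y_\pm L/|x|$, so zero is an eigenvalue and Theorem \ref{iff} applies. Here $\|\psi-\psi_0\|_2^2=2/L$, and $L$ can be taken arbitrarily large.

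\end{document}
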